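# Constant Space Buys Only Locality: A Converse for Random-Order Graph Streaming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monemizadeh, Muthukrishnan, Peng and Sohler showed that constant-query algorithms on bounded-degree graphs can be simulated with constantly many words in one pass over a random-order stream. We prove the converse for every graph parameter that is additive over disjoint unions, and for a broad class of hereditary properties. If $w$ words suffice in the stream, then roughly $w^2$ queries suffice. Moreover, a single streaming method, greedy exploration from random vertices, is optimal for all these problems up to an essentially quadratic loss.

The underlying theorem is a general lower bound for truly random-order streams. It also determines the space needed to estimate the number of connected components within $\varepsilon n$, which is $(1/\varepsilon)^{\Theta(1/\varepsilon)}$ words.

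## 1. Introduction

Fix $d\ge2$. Graphs are simple and have maximum degree at most $d$. Constants $c,C>0$ and implicit constants depend only on $d$, and $\log$ is base 2.

A streaming algorithm knows the vertex set $[n]$, reads the edges once in uniformly random order, and must succeed with probability $2/3$. It uses $w\ge1$ *words* if it is a distribution over deterministic machines with at most $n^w$ states. Transitions may depend on the position in the stream. Computation and random bits are free. *Queries* are adjacency-list queries.

### Previous results

Monemizadeh et al. [MMPS] estimate the distribution of radius-$r$ balls with $O(1)$ words. They deduce that constant-query testable properties are constant-space testable. Peng and Sohler [PS] and Czumaj et al. [CFPS] extended this approach to problems on general graphs. To our knowledge, no general converse was known.

The standard test case for lower bounds is estimating the number of connected components within $\varepsilon n$.

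- Chiplunkar, Kallaugher, Kapralov and Price [CKKP], improving [PS], gave an algorithm with $(1/\varepsilon)^{O(1/\varepsilon)}$ words. They proved a factorial lower bound for the different task of *finding* a small component, in streams whose edges arrive in correlated batches.
- Assadi and Sundaresan [AS] proved a lower bound of $2^{\Omega(1/\varepsilon)}$ bits for estimation in truly random order. It applies when $\varepsilon$ is of order $1/\log n$.

### New results

Give the edges of $G$ independent uniform times in $[0,1]$. Start from a root $u$, discovered at time $0$, and scan the edges in time order. Keep an edge if it meets a discovered vertex, and then declare both its endpoints discovered. The rooted graph of kept edges, with their times and up to isomorphism, is the **cone** of $u$. Let $\mu_G$ be the law of the cone of a uniformly random root.

A **$\rho$-padding** of $G$ is a disjoint union of copies of $G$ and a star forest, where the forest occupies at most a $\rho$ fraction of the vertices. Isolated vertices count as stars. For $0<\eta\le 1$ write $\tilde\eta=\eta\log^{2d+2}(2/\eta)$, and put $\tilde 0=0$.

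**Theorem 1 (main theorem).** There is $c>0$ such that the following holds for all large $n$. Let $G,H$ have at most $n^c$ vertices, let $n^{-c}\le\rho\le1/2$, and suppose $d_{TV}(\mu_G,\mu_H)\le\eta$ with $0<\eta\le1$. If a $w$-word algorithm distinguishes the $n$-vertex $\rho$-paddings of $G$ from those of $H$, then
$$w\ge\min\{n^c,\ c\rho/\tilde\eta\}.$$

The bound is in words. This is essential for a converse, because $O(1)$ words already hold an unbounded number of bits.

Let $p$ be a graph parameter with values in $[0,1]$. Let $\mathsf W_p(\varepsilon)$ and $\mathsf Q_p(\varepsilon)$ be the least numbers of words and of queries, possibly infinite, that suffice to estimate $p$ within $\varepsilon$ for all large $n$.

Call $p$ **additive** if $|V(G)|\,p(G)$ is additive over disjoint unions. After normalization, examples include the number of components, the matching, independence and domination numbers, and the maximum cut. Define
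$$\eta_p(\varepsilon)=\inf\{d_{TV}(\mu_G,\mu_H): p(H)-p(G)\ge\varepsilon\},\qquad \inf\emptyset=1.$$

**Theorem 2 (sampling cones is universal).** For additive $p$ and $0<\varepsilon\le1/5$,
$$\mathsf W_p(\varepsilon)\ge \frac{c\,\varepsilon}{\tilde\eta_p(5\varepsilon)}.$$
For $0<\varepsilon\le1$, algorithms that only sample cones achieve
$$\mathsf W_p(\varepsilon),\ \mathsf Q_p(\varepsilon)\le\frac{C\log(2/\varepsilon)}{\eta_p(\varepsilon)^2}.$$
In particular, $\mathsf Q_p(5\varepsilon)=\tilde O\big((\mathsf W_p(\varepsilon)/\varepsilon)^2\big)$.

For a property $\Pi$, define $\mathsf W_\Pi$ and $\mathsf Q_\Pi$ in the same way. The task is now to distinguish $\Pi$ from the graphs that need more than $\varepsilon dn$ edits to be in $\Pi$.

**Theorem 3 (converse for testing).** Let $\Pi$ be closed under induced subgraphs and disjoint unions, and let it contain the star $K_{1,d}$. Then $\mathsf Q_\Pi(\varepsilon)=\tilde O(\mathsf W_\Pi(\varepsilon/2)^2)$. Hence, with [MMPS], $\Pi$ is constant-space testable if and only if it is constant-query testable.

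There is also a characterization that does not assume additivity. Call $p$ **local** if for every $\varepsilon$ there are $r,\zeta>0$ such that $|p(G)-p(H)|\le\varepsilon$ whenever the radius-$r$ ball distributions of $G$ and $H$ are within $\zeta$ in total variation. Such a parameter can be estimated with constantly many queries. Call $p$ **stable** if for every $\varepsilon$ there is $\rho>0$ such that $\rho$-padding changes $p$ by at most $\varepsilon$.

**Theorem 4.** A parameter $p$ is local if and only if it is stable and $\mathsf W_p(\varepsilon)<\infty$ for every $\varepsilon>0$.

**Theorem 5 (factorial lower bound).** For all small $\varepsilon>0$ and all large $n$, each of the following requires $\min\{n^c,(1/\varepsilon)^{c/\varepsilon}\}$ words, even for $d=2$:

- estimating the number of components within $\varepsilon n$;
- estimating the maximum matching size within $\varepsilon n$;
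- $\varepsilon$-testing cycle-freeness.

For components, Theorem 5 matches [CKKP] up to the constant in the exponent whenever $n\ge(1/\varepsilon)^{C/\varepsilon}$.

We do not prove a converse for arbitrary properties, whose answer need not survive taking disjoint copies, or for multiple passes.

### Method

We replace the copies of $G$ by copies of $H$ one at a time, and compute the effect of one copy up to an error $o(1/n)$. We first show that sparse independent noise can be added unnoticed. We then expand the acceptance probability in finite differences over the edges of the copy.

Terms that join two separately started explorations are negligible. The remaining terms depend only on degrees or on cones. A cone term matters only if the memory holds $\Omega(\log n)$ bits about a single leaf of a star, and this gives the bound in words.

Several ingredients have precedents. Hybrid arguments over components are standard; see [AS]. Products of likelihood ratios across time intervals, and the intuition that a single seed dominates, appear in [CKKP]. Lemma 8 is a continuous-time form of the information bound in [BGW]. Disjointness over many interval lengths is used in [LZ].

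## 2. Cones

Part (a) of the next lemma is a variant of known bounds on query trees [NO, RV]. The *shape* of a cone records its rooted graph and the order of its edges.

**Lemma 6.**

(a) A cone has more than $k$ edges with probability at most $Ce^{-ck}$. It can be sampled with $O(1)$ expected queries.

(b) A cone reaches distance $r$ from its root with probability at most $d^r/r!$. If the radius-$r$ ball distributions of $G$ and $H$ are within $\zeta$, then $d_{TV}(\mu_G,\mu_H)\le\zeta+d^r/r!$.

(c) Let $\kappa$ be a shape with $k$ edges, and let $U$ be a nonempty set of at most $d+1$ of them. For every function $\beta\ge0$ of their ordered times $t_U$,
$$\int_\kappa\beta(t_U)\,d|\mu_G-\mu_H|\le Ck^{2d+2}\Big(\int\beta\,dt_U\Big)\,|\mu_G-\mu_H|(\kappa).$$

*Proof.* (a) When a vertex is discovered, expose the times of its unexposed edges, and queue those that are later than the discovery. Process the queue in time order. The processed edges form the cone, and each discovers at most one vertex.

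Consider the sum of $e^{2d(1-t)}$ over the queued times $t$. It starts at $O(1)$ and has bounded increments. Processing an edge of time $t$ changes it, in conditional expectation, by at most
$$-e^{2d(1-t)}+d\int_t^1e^{2d(1-x)}dx\le-\tfrac12.$$
Azuma's inequality gives the tail bound. The procedure makes at most $d$ queries per discovered vertex.

(b) Reaching distance $r$ requires a path of $r$ edges from the root with increasing times. There are at most $d^r$ paths, each increasing with probability $1/r!$. For the second claim, couple the balls and their times.

(c) Fix an ordered rooted subgraph of shape $\kappa$, with times $t_1<\dots<t_k$. It is the cone exactly when every other edge meeting it arrives before either of its endpoints is discovered. The probability of this is zero or a monomial of degree at most $d(k+1)$. So on $\kappa$, the measure $\mu_G-\mu_H$ has a polynomial density $P$ of degree $O(k)$.

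Parametrize the times outside $U$ by their relative positions $v$ within the gaps between the times $t_U$. Including the Jacobian, the marginal of $|P|$ at $t_U$ is $\int|P_v(t_U)|\,dv$. Each $P_v$ is a polynomial of degree $O(k)$ on a simplex of dimension $|U|$.

Markov's inequality for polynomials on a simplex gives $\|\nabla P_v\|_\infty\le Ck^2\|P_v\|_\infty$. Thus $|P_v|\ge\|P_v\|_\infty/2$ on a set of volume $ck^{-2|U|}$, and so $\|P_v\|_\infty\le Ck^{2d+2}\|P_v\|_1$. Integrating over $v$ bounds the marginal pointwise by $Ck^{2d+2}\int|P|$. ∎

## 3. Theorems 2–5 follow from Theorem 1

**A distinguishing test.** Suppose two classes of graphs are each closed under disjoint unions, and any cone law from one is at distance at least $\eta>0$ from any cone law from the other. Disjoint unions realize all rational convex combinations of cone laws. So the two convex hulls are also at distance at least $\eta$.

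By the Hahn–Banach theorem in $L^1$, there is a $[0,1]$-valued function of cones whose means on the two classes are separated by a gap of $\eta$. Hence $q=O(\eta^{-2}\log(1/\alpha))$ independent cones distinguish the classes with error $\alpha$. By Lemma 6(a), sampling them takes $O(q)$ queries with probability $0.99$.

In a stream, grow the cones of $q$ random roots and store the position of each kept edge. With probability $0.99$ this takes $O(q)$ words; abort otherwise. At the end, convert positions to times using the order statistics of independent uniform variables. By Lemma 6(b), the joint law tends to $\mu_G^{\otimes q}$ as $n\to\infty$, uniformly in $G$.

*Proof of Theorem 2.* A $\rho$-padding changes $p$ by at most $\rho$. If $p(H)-p(G)\ge5\varepsilon$, an $\varepsilon$-estimator therefore distinguishes the $\varepsilon$-paddings of $G$ and $H$. Apply Theorem 1 with $n\to\infty$.

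For the upper bounds, run the test for $\{p\le a\}$ against $\{p\ge a+\varepsilon\}$, for $a=0,\varepsilon,2\varepsilon,\dots$. Use the same samples for all $a$, with $\alpha=\varepsilon/20$. Output the first $a$ for which the test answers "$p\le a$". ∎

*Proof of Theorem 3.* The closure assumptions make the edit distance to $\Pi$ additive. Paddings of members of $\Pi$ are in $\Pi$, and $\frac12$-paddings of $\varepsilon$-far graphs are $\varepsilon/2$-far. Let $\eta$ be the infimum distance between the cone laws of members and of $\varepsilon$-far graphs. Theorem 1 gives $\mathsf W_\Pi(\varepsilon/2)\ge c/\tilde\eta$, and the test gives $\mathsf Q_\Pi(\varepsilon)=O(\eta^{-2})$. ∎

*Proof of Theorem 4.* A $\rho$-padding changes ball distributions by at most $\rho$, so local parameters are stable. They are streamable by [MMPS]: estimate the ball distribution, and output $p$ of any graph that fits the estimate.

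Conversely, let $p$ be stable and streamable. Theorem 1 bounds $d_{TV}(\mu_G,\mu_H)$ away from zero over all pairs with $|p(G)-p(H)|\ge5\varepsilon$. By Lemma 6(b), $p$ is local. ∎

*Proof of Theorem 5.* By monotonicity we may assume $\varepsilon\ge n^{-c}$. Let $k$ be the largest odd integer at most $1/(10\varepsilon)$. Let $G$ be the path on $2k$ vertices. Let $H$ be the disjoint union of a $k$-cycle and a $k$-vertex path.

The ball distributions agree at radius $r=(k-3)/2$, so $d_{TV}(\mu_G,\mu_H)\le2^r/r!$. The numbers of components differ by one, and so do the matching numbers. After normalization, each gap is $1/(2k)\ge5\varepsilon$. The $\varepsilon$-paddings of $G$ are forests, and those of $H$ are $\varepsilon$-far from being forests. Apply Theorem 1 with $\rho=\varepsilon$. ∎

The rest of the paper proves Theorem 1.

## 4. Hard instances and noise

We may assume that $w\le n^c$ and that $\eta/\rho$ is below a small constant, since otherwise there is nothing to prove.

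**Matching the degrees.** By taking copies, give $G$ and $H$ the same number $n_1\le n^{2c}$ of vertices. A cone reveals the degree of its root, so for each $j$ the numbers of degree-$j$ vertices differ by at most $\eta n_1$.

Equalize these numbers for $j\ge2$ by adding stars $K_{1,j}$. Then equalize degree 1 by adding isolated edges; the parities agree by the handshake lemma. Finally add isolated vertices. This adds $O(\eta n_1)\le\rho n_1/3$ vertices.

From now on, $G$ and $H$ have $n_0$ vertices, **the same degree sequence**, and cone laws within $O(\eta)$.

**The hybrids.** Set
$$N=\lfloor(1-\rho/3)n/n_0\rfloor,\qquad L=\lfloor\rho n/(30d^2)\rfloor.$$
The $n$-vertex graph $B_i$ consists of:

- $i$ copies of $H$ and $N-i$ copies of $G$;
- $L$ *dummy* copies of $K_{1,j}$ for each $1\le j\le d$, each with a designated centre;
- isolated vertices, of which there are at least $8d^2L$.

**The machine.** Our bounds hold for each deterministic machine, so fix one. Store the stream position in its state. Extend it to all sequences of pairs in $[n]^2$, ignoring orientation and loops. It now has position-independent transitions and at most $e^s$ states, where $s=(w+2)\ln n$.

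For a multigraph $B$, let $\mathrm{acc}(B)$ be the acceptance probability under a uniformly random labelling by $[n]$ and independent uniform edge times.

Write $X\lesssim Y$ for $X\le C(sn_0/\rho)^C\,Y$. We choose the constant $c$ in Theorem 1 so small that all such factors are at most $n^{0.001}$ and $L\ge n^{0.999}$.

**Noise.** Put $\lambda=n^{0.99}$. The *noisy stream* has additional edges, arriving as a Poisson process of rate $\lambda$ on $[0,1]$, with independent uniform values in $[n]^2$. Noise can violate the degree bound, so we must show that the machine does not notice it. We use the following small-advantage bound for unique disjointness.

**Fact** ([BM]; see also [GW]). Suppose a public-coin protocol with $b\ge1$ bits accepts every disjoint pair of subsets of $[k]$ with probability $\alpha$, and every pair meeting in exactly one element with probability $\alpha'$. Then $|\alpha-\alpha'|=O((b+\log k)/k)$.

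Let $B^{+j}$ denote $B$ with $2j$ of its isolated vertices matched into isolated edges.

**Lemma 7.** Let $B$ be an $n$-vertex multigraph with $O(n)$ edges, at least $L/2$ isolated edges, and at least $16L$ isolated vertices. For $j<L$ and a uniformly random pair $z$ of vertices,
$$\mathbb E_z\big|\mathrm{acc}((B+z)^{+j})-\mathrm{acc}(B^{+(j+1)})\big|\lesssim1/n.$$

*Proof.* Loops contribute at most $1/n$. Choose a random *reserve* of $\lfloor L/8\rfloor$ isolated edges and $4L$ isolated vertices. Each pair avoids it with probability at least $1/2$. It therefore suffices to fix the reserve and show that the sum over pairs avoiding it is $\lesssim n$.

Form $B'=B^{+(j+1)}$ using reserve vertices. For such a pair $z$ and any reserve edge $e$, we have $(B+z)^{+j}\cong B'-e+z$. Split the pairs into at most $2n$ matchings, on each of which the difference in the lemma has constant sign. Fix one matching $\mathcal Z$.

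Fix the edge times of $B'$. Let $\chi(e,z)$ be the change in acceptance probability, over the random labelling, when $z$ replaces $e$ and inherits its time. It is enough to prove
$$\Big|\sum_{e\text{ in reserve}}\ \sum_{z\in\mathcal Z}\chi(e,z)\Big|\le Csn\log n,\tag{1}$$
since we can then average over the times and divide by $\lfloor L/8\rfloor$.

Let $A$ be a set of reserve edges lying in a time interval. Let $\mathcal Y\subseteq\mathcal Z$ consist of pairs met by no edge in that interval. We claim
$$\Big|\sum_{A\times\mathcal Y}\chi\Big|\le Cs\max(|A|,|\mathcal Y|).\tag{2}$$
By averaging over subsets, assume $|A|=|\mathcal Y|=k$.

Given a unique-disjointness instance on $[k]$, Alice and Bob pad their sets with private elements to $k$-subsets of $[3k]$. They publicly label at random all vertices except those of $A$, those of $\mathcal Y$, and $2k$ isolated reserve vertices. They publicly split the remaining labels at random into ordered pairs indexed by $[3k]$. Alice assigns the pairs indexed by her set to $A$, in random order. Bob does the same for $\mathcal Y$.

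Alice can generate the stream inside the interval, and Bob can generate the rest. So they can run the machine with $O(s)$ bits of communication. Disjoint inputs give a uniformly labelled $B'$. Intersecting inputs give a uniformly labelled $B'-e+z$, with $(e,z)$ uniform in $A\times\mathcal Y$. The Fact gives (2).

Now number the reserve edges by time. Call a dyadic block of them *free for $z$* if no edge meeting $z$ arrives within its time span. The maximal free blocks partition the reserve edges. There are $O((1+\deg z)\log n)$ of them, where $\deg z$ counts the edges meeting $z$.

For each dyadic block $A$, apply (2) to the set $\mathcal Y_A$ of pairs for which $A$ is a maximal free block. Both $\sum_A|A|$ and $\sum_A|\mathcal Y_A|$ are $O(n\log n)$. This proves (1). ∎

Let $\alpha_i$ be the acceptance probability on the noisy stream of a randomly labelled $B_i$. Let $Z$ be a Poisson variable of mean $\lambda$, truncated at $\lfloor2\lambda\rfloor$. Each noise edge destroys at most two isolated edges or vertices, and $\lambda=o(L)$. So we can apply Lemma 7 once per noise edge, obtaining
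$$|\alpha_i-\mathbb E\,\mathrm{acc}(B_i^{+Z})|\lesssim n^{-0.01}.\tag{3}$$
The graphs $B_0^{+Z}$ and $B_N^{+Z}$ are $\rho$-paddings of the original $G$ and $H$.

Call a quantity **negligible** if its absolute value is $\lesssim n^{-1.05}$. We will prove
$$|\alpha_i-\alpha_{i+1}|\le C\,\frac{n_0w}{L}\,\tilde\eta+\text{negligible}.\tag{4}$$
Sum (4) over $i$, use (3), and average over the machines. This gives $1/3\le Cw\tilde\eta/\rho+o(1)$, which is Theorem 1.

## 5. Information estimates

Fix $i$. The graphs $B_i$ and $B_{i+1}$ consist of a common *background* and one *special* copy $\Gamma\in\{G,H\}$. Let $E=E(\Gamma)$. The *special times* are the times $t_e$ for $e\in E$.

Let $\xi$ consist of the times and endpoint labels of the background edges. Given $\xi$, the special labels are uniformly random distinct elements of a set of at least $8d^2L$ unused labels. Thus:

> **(U)** Given $\xi$, the noise, and any other special labels, the labels of any $O(1)$ special vertices have density $\lesssim1$ with respect to independent uniform labels in $[n]$.

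Fix $\xi$, the special labels and the special times. For $K\subseteq E$, let $F(K)$ be the acceptance probability, over the noise, when exactly the special edges in $K$ are inserted. For $J$ disjoint from $K$, put
$$\Delta_JF(K)=\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}F(J'\cup K).$$

Given $\xi$, and with no special edges inserted, the state is a Markov process. Let $T_{t,r}$ be its transition matrix from time $t$ to time $r$, and let $\nu_t$ be its law at time $t$. Let $S_z$ be the matrix for reading the pair $z$, and put $D_z=S_z-\mathrm{Id}$. For a special edge $e$, the matrices $S_e,D_e$ refer to its labels.

Measures are row vectors, $1_M$ is a point mass, and $\|\cdot\|$ is the $\ell_1$ norm. An inserted edge could also have arrived as noise, so all likelihood ratios below exist.

Write $h^2(\mu,\nu)=\sum(\sqrt\mu-\sqrt\nu)^2$ and $\varphi(x)=\min(|x|,x^2)$. Recall that $h$ is a metric, $h^2$ is jointly convex, $\|\mu-\nu\|\le2h$, and $h^2\le\mathrm{KL}$. We also use three elementary inequalities:
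$$\mathbb E_\nu\,\varphi(d\mu/d\nu-1)\le6h^2(\mu,\nu),\tag{5}$$
$$\varphi(xy)\le\varphi(x)y+x\varphi(y)\qquad(x,y\ge0),\tag{6}$$
$$\mathbb E[XY]\le A\,\mathbb E\varphi(X)+\sqrt{\mathbb E\varphi(X)\,\mathbb EY^2}\qquad(X\ge0,\ 0\le Y\le A).\tag{7}$$
The first two hold pointwise. For (7), split according to whether $X>1$.

Let $h(M,z;t,r)=h(1_MS_zT_{t,r},\,1_MT_{t,r})$.

**Lemma 8.** For every $\xi$, all $t_0<r$, and every distribution $\nu$ on states,
$$\int_{t_0}^r\mathbb E_{M\sim\nu T_{t_0,t}}\,\mathbb E_{z\in[n]^2}\,h^2(M,z;t,r)\,dt\le s/\lambda.$$

*Proof.* Start the process $M_t$ from $\nu$. The conditional entropy $\mathrm{Ent}(M_r\mid M_t)$ lies in $[0,s]$. It does not jump at background times, because the transition there is deterministic.

Between background times, $\partial_tT_{t,r}=-\lambda\mathbb E_zD_zT_{t,r}$ and $\partial_tT_{t_0,t}=\lambda T_{t_0,t}\mathbb E_zD_z$. Differentiation gives
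$$\frac d{dt}\mathrm{Ent}(M_r\mid M_t)=-\lambda\,\mathbb E\,\mathbb E_z\,\mathrm{KL}\big(1_{M_t}S_zT_{t,r}\,\big\|\,1_{M_t}T_{t,r}\big).$$
Integrate, and use $h^2\le\mathrm{KL}$. ∎

Put $\theta(t,r)=\mathbb E_\xi\mathbb E_{M\sim\nu_t}\mathbb E_zh^2(M,z;t,r)$ for $t<r$, and $\theta(t,r)=0$ otherwise. Then
$$\int_0^1\theta(t,r)\,dt\le s/\lambda\quad\text{for every }r.\tag{8}$$

Divide $[0,1]$ into equal *cells* of length $\delta=1/\lceil n^{0.6}\rceil$. Put $\gamma=(\lambda\delta)^{-1/2}=\Theta(n^{-0.195})$. For $t$ in the cell $[r,r+\delta]$, define
$$\tau(M,z,t)=\|1_MT_{r,t}D_zT_{t,r+\delta}\|\le2.$$
Lemma 8 and Jensen's inequality give, for **every** $\xi$ and $M$,
$$\frac1\delta\int_r^{r+\delta}\mathbb E_z\,\tau(M,z,t)^2\,dt\le4s\gamma^2.\tag{9}$$

Fix distinct $a,b\in E$. Call the special times **spread** if each edge of $E\setminus\{a,b\}$ is the only special edge in its cell.

Suppose $t_a<t_b$ and some special edge is later than $b$. Consider the first such edge. Let $r$ be the start of its cell if the times are spread, and let $r$ be its time otherwise. Define
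$$\omega=\mathbb E\big[\,\|\nu_{t_a}D_aT_{t_a,t_b}D_bT_{t_b,r}\|\ \big|\ \text{special times}\big].$$
Put $\omega=0$ in all other cases.

**Lemma 9.** $\mathbb E\omega\lesssim1/\lambda$, and $\mathbb E[\omega;\text{not spread}]$ is negligible.

*Proof.* Let $M,M'$ be the states at times $t_a,t_b$ with no special edges inserted. Put
$$X=\left|\frac{(S_aT_{t_a,t_b})(M,M')}{T_{t_a,t_b}(M,M')}-1\right|,\qquad Y=\|1_{M'}D_bT_{t_b,r}\|\le2.$$
For fixed special times, $\omega\le\mathbb E[XY]$. By (5), (7) and (U),
$$\omega\lesssim\theta(t_a,t_b)+\sqrt{\theta(t_a,t_b)\,\theta(t_b,r)}.$$
By (8), $\mathbb E\theta(t_a,t_b)\lesssim1/\lambda$. The same holds for $\theta(t_b,r)$, because $r$ is one of at most $2|E|$ candidates that are independent of $t_b$. This proves the first claim.

Given $t_a,t_b$, the times fail to be spread with probability $\lesssim\delta$. Cauchy–Schwarz gives $\mathbb E[\omega;\text{not spread}]\lesssim\sqrt\delta/\lambda$, which is negligible. ∎

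## 6. Separately started explorations are negligible

**Lemma 10.** Fix distinct $a,b,e\in E$. Let $K\subseteq E\setminus\{a,b,e\}$ be determined by the order of the special edges. Let $\mathcal E$ be the event that:

- $t_a<t_b<t_e$, and all edges of $K$ are later than $b$;
- $e$ shares no vertex with $a$, with $b$, or with any edge of $K$ earlier than $e$.

Then $\mathbb E[|\Delta_{\{a,b,e\}}F(K)|;\mathcal E]$ is negligible.

*Proof.* On $\mathcal E$, the conditional expectation given the special times is at most $2\omega$. So by Lemma 9 we may assume that the times are spread.

Fix the cell of $e$ and all other special times. This determines $K$, $\mathcal E$ and $\omega$. Run the process to the start of that cell, applying $D_a$, $D_b$ and the earlier edges of $K$. The resulting signed measure $\sigma$ has expected norm at most $\omega$. Moreover,
$$|\Delta_{\{a,b,e\}}F(K)|\le\sum_M|\sigma(M)|\,\tau(M,z_e,t_e),$$
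where $z_e$ is the pair of labels of $e$.

The measure $\sigma$ is determined by $\xi$ and by labels of vertices outside $e$. By (U) and (9), averaging over $z_e$ and $t_e$ gives $\lesssim\gamma\|\sigma\|$. The total is $\lesssim\gamma/\lambda=O(n^{-1.185})$. ∎

**Lemma 11.** Let $a,b\in E$ be vertex-disjoint, and let $f$ be a third edge. Let $K$ be a set of edges later than $f$, determined by the special times. Then $\mathbb E[|\Delta_{\{a,b,f\}}F(K)|;\,t_a<t_b<t_f]$ is negligible.

*Proof.* **Case 1: $t_b-t_a\le\delta$.** Put $Y(M)=\mathbb E_z\|1_MD_zT_{t_b,t_f}\|$. By (U), the average of $|\Delta_{\{a,b,f\}}F(K)|$ over the special labels is
$$\lesssim\mathbb E_z\big[\nu_{t_a}S_zT_{t_a,t_b}Y\big]+\nu_{t_b}Y.$$
Let $Z'$ count the noise edges in $[t_b-\delta,t_b]\cap[0,1]$. By the Mecke formula for Poisson processes, the integral of the first term over $t_a$ in this interval is
$$\lambda^{-1}\mathbb E[Z'\,Y(M_{t_b})]\le2\delta\sqrt{\nu_{t_b}(Y^2)}.$$
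The integral of the second term obeys the same bound. Averaging over $\xi$ gives $\lesssim\delta\sqrt{\theta(t_b,t_f)}$. By (8), the total is $\lesssim\delta/\sqrt\lambda\le n^{-1.095}$.

**Case 2: $t_b-t_a>\delta$.** All expectations below are restricted to this case. Let $t'$ be the end of the cell of $a$, and let $t''\ge t'$ be the start of the cell of $b$.

Run the process with no special edges inserted. Let $\ell_a$ be the likelihood ratio, for inserting $a$, of the transition from $t_a$ to $t''$. Let $\ell_b$ be the likelihood ratio, for inserting $b$, of the transition from $t_b$ to $t_f$. Let $r$ be the next special time after $t_f$, or $1$ if there is none. Put
$$X_a=|\ell_a-1|,\qquad X_b=|\ell_b-1|,\qquad Y=\|1_{M_{t_f}}D_fT_{t_f,r}\|.$$
The quantity to be bounded is at most $\mathbb E[X_aX_bY]$. As in Lemma 9, $\mathbb EY^2\lesssim1/\lambda$. We bound the two terms that (6) gives for $\varphi(X_aX_b)$. By (U), we may take the four labels of $a,b$ to be independent and uniform.

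For $\varphi(X_a)X_b$, fix $t_a$, $t_f$, the cell of $b$, and the process up to time $t''$. Apply Lemma 8 starting at $t''$. It shows that the mean of $X_b$, averaged over the labels of $b$ and its position in the cell, is $\lesssim\gamma$. Then (5) and (8) give $\mathbb E[\varphi(X_a)X_b]\lesssim\gamma/\lambda$.

For $X_a\varphi(X_b)$, use the coordinatewise inequality
$$|1_MD_aT_{t_a,t''}|\le|1_MD_aT_{t_a,t'}|\,T_{t',t''}.$$
From any state at time $t'$, Lemma 8 and (5) bound the integral of $\mathbb E\varphi(X_b)$ over $t_b\in(t',t_f)$ by $6s/\lambda$. Lemma 8 also shows that the mean of $\|1_MD_aT_{t_a,t'}\|$ is $\lesssim\gamma$, when $M\sim\nu_{t_a}$ and $t_a$ is uniform in its cell. So $\mathbb E[X_a\varphi(X_b)]\lesssim\gamma/\lambda$.

Thus $\mathbb E\varphi(X_aX_b)\lesssim\gamma/\lambda$. By (7), $\mathbb E[X_aX_bY]\lesssim\sqrt\gamma/\lambda=O(n^{-1.0875})$. ∎

## 7. Leaving a star costs a word

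**Lemma 12.** For each $2\le j\le d$ there is a function $\beta_j\ge0$ of $j+1$ increasing times, with $\int\beta_j\le Cw/L$. It is the same for $\Gamma=G$ and $\Gamma=H$, and it has the following property.

Let $J=\{uv_1,\dots,uv_j\}\subseteq E$, with times $t_1,\dots,t_j$. Let $f\in E$ contain some $v_i$ but not $u$. Let $K$ be a set of edges later than $f$, determined by the special times, and put
$$\psi=\mathbb E[\Delta_{J\cup\{f\}}F(K)\mid\text{special times}].$$
Then $\mathbb E\big[(|\psi|-\beta_j(t_1,\dots,t_j,t_f))_+;\ t_1<\dots<t_j<t_f\big]$ is negligible.

*Proof.* Take $a=uv_1$ and $b=uv_2$. Since $|\psi|\le2^d\omega$, Lemma 9 lets us assume that the times are spread. Put $r_i=t_{i+1}$ for $i<j$, and let $r_j$ be the start of the cell of $f$. Let $\Lambda=n^{0.1/d}$.

**Step 1: hide the dummy leaves.** Fix disjoint sets $O_1,\dots,O_j$, each consisting of $L$ isolated background vertices. Let $V_i$ consist of $v_i$, the set $O_i$, and the leaves of dummy stars whose edges arrive in $(t_i,r_i)$. The sets $V_i$ are disjoint. Let $R_i$ be the set of labels of $V_i$, so $L<|R_i|\le CL$.

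Let $\mathcal G$ consist of all times, the sets $R_i$, the label of $u$, and the labels of the non-isolated background vertices outside $\bigcup_iV_i$. Condition on $\mathcal G$. The labellings of the sets $V_i$ are then independent and uniform. Let $y_i$ be the label of $v_i$. If $f$ has an endpoint outside the star, its label is independent of these and uniform on at least $L$ values.

Let $T_i^1(y)$ and $T_i^0(y)$ be the transition matrices from just before $t_i$ to just before $r_i$, given $y_i=y$, with $uv_i$ present and absent respectively. They average over the noise and the other labels in $V_i$. Put $T_i=\mathbb E_yT_i^0(y)$.

Let $M_1,\dots,M_{j+1}$ be the Markov chain that starts from the state just before $t_1$ and uses the matrices $T_i$, independently of the $y_i$. Define
$$\ell_i^x=\frac{T_i^x(y_i)(M_i,M_{i+1})}{T_i(M_i,M_{i+1})}\quad(x=0,1),\qquad q_i=\ell_i^1-\ell_i^0,\qquad\bar\ell_i=\mathbb E_{y_i}\ell_i^1.$$
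Each hidden dummy leaf appears only in its own time interval. So, given $\mathcal G$ and the special labels, the transition matrices multiply. Writing $z_f$ for the labels of $f$, we get
$$|\psi|\le\mathbb E\Big[\prod_{i\le j}|q_i|\cdot\tau(M_{j+1},z_f,t_f)\Big].\tag{10}$$

**Step 2: an absent leaf is nearly unknown.** When $uv_i$ is absent, the $k=L+1$ vertices of $O_i\cup\{v_i\}$ are exchangeable. Fix $\mathcal G$ and $M_i$, and let $U$ be the set of labels of these vertices. It is a uniform $k$-subset of $R_i$.

Put $\pi=k/|R_i|$ and $\pi_y=\Pr(y\in U\mid M_{i+1})$. The posterior probability that $y_i=y$ is $\pi_y/k$. In particular, $\ell_i^0\le1/\pi\le C\le\Lambda$.

Let $\mathsf h$ be the binary entropy in nats. Since $\sum_y\pi_y=k$,
$$k\,I(y_i;M_{i+1})=\mathbb E\sum_y\pi_y\ln\frac{\pi_y}{\pi}\le|R_i|\,\mathsf h(\pi)-\mathbb E\sum_y\mathsf h(\pi_y)\le\ln(n+1)+I(U;M_{i+1}).$$
The first inequality adds the nonnegative sum $\sum_y(1-\pi_y)\ln\frac{1-\pi_y}{1-\pi}$. The second uses subadditivity of entropy and $\ln\binom{|R_i|}k\ge|R_i|\mathsf h(\pi)-\ln(n+1)$. Since $I(U;M_{i+1})\le s$, the mean squared Hellinger distance between the rows of $T_i^0(y_i)$ and $T_i$ at $M_i$ is $\lesssim1/n$.

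By convexity and (U), the corresponding mean for $T_i^1(y_i)$ and $T_i^0(y_i)$ is $\lesssim\theta(t_i,r_i)$. Here everything except the special times is averaged. Now $\varphi(q_i)\le4\varphi(\ell_i^1-1)+4\varphi(\ell_i^0-1)$, so (5) and the triangle inequality give
$$\mathbb E\varphi(q_i)\lesssim\theta(t_i,r_i)+1/n.\tag{11}$$

Call $i$ **heavy** if $\ell_i^1>\Lambda(\bar\ell_i+1)$, and **light** otherwise.

**Step 3: some index is heavy.** For $A\subseteq[i-1]$, let $\Pr_{A,i}$ denote the actual experiment in which only the special edges $uv_l$ with $l\in A\cup\{i\}$ are inserted.

If $i$ is heavy, then $|q_i|\le\ell_i^1$. Bound each earlier factor in (10) by $\ell_l^0+\ell_l^1$. Each later factor has conditional mean at most 2. So the part of (10) with a heavy index is at most
$$\beta_j:=2^{d+1}\sum_{i\le j}\ \sum_{A\subseteq[i-1]}\Pr\nolimits_{A,i}(i\text{ is heavy}).$$
We take this as the definition of $\beta_j$ whenever $t_j<r_j$, and put $\beta_j=0$ otherwise. It does not depend on $\Gamma$.

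To bound its integral, fix $A$, $i$ and $r=r_i$, and work under $\Pr_{A,i}$. Consider all leaves $v$ of the dummy stars and of the inserted star whose edge times satisfy $t_v<r$. Let $\mathcal H_v$ consist of:

- all edge times, and the noise before $t_v$;
- all labels, except those of $O_i$ and of the leaves with times in $[t_v,r)$.

Let $y_v$ be the label of $v$, and let $M$ be the state just before $r$. If $v'$ is later than $v$, then $\mathcal H_{v'}$ determines $\mathcal H_v$ and $y_v$. So for any fixed times, the chain rule gives
$$\sum_vI(y_v;M\mid\mathcal H_v)\le s.$$
With uniformly random times, the inserted star is exchangeable with the $L$ dummy stars that have $|A|+1$ edges. Therefore the integral of $I(y_i;M\mid\mathcal H_{v_i})$ over its ordered times below $r$ is at most $s/L$.

Given $\mathcal H_{v_i}$, the likelihood ratio of $(y_i,M)$ to the product of its marginals is $\ell_i^1/\bar\ell_i$. This exceeds $\Lambda$ when $i$ is heavy. The function $x\ln x-x+1$ is nonnegative, and it is at least $x(\ln\Lambda-1)$ for $x>\Lambda$. Hence
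$$\Pr\nolimits_{A,i}(i\text{ is heavy})\le\frac{I(y_i;M\mid\mathcal H_{v_i})}{\ln\Lambda-1}.$$
It follows that $\int\beta_j\le Cs/(L\ln n)\le Cw/L$.

**Step 4: all indices are light.** Put
$$X_i=\big(\mathbb E_{y_i}[q_i^2;\ i\text{ light}]\big)^{1/2},$$
a function of $\mathcal G$, $M_i$ and $M_{i+1}$. Fix $\mathcal G$ and the states. Apply Cauchy–Schwarz over the independent labels of the leaves and of $f$. The light part of (10) is at most
$$\mathbb E\Big[\prod_iX_i\cdot\big(\mathbb E_{z_f}\tau(M_{j+1},z_f,t_f)^2\big)^{1/2}\Big].$$
Since $u\notin f$, the two labels of $f$ are independent and uniform on sets of size at least $L$. The $X_i$ do not depend on the position of $t_f$ within its cell. By (9), averaging over that position bounds the last factor by $\lesssim\gamma$.

On the light event, $|q_i|\le\Lambda(\bar\ell_i+1)$. So $X_i\le\Lambda(\bar\ell_i+1)$, and $\mathbb E[X_i\mid\mathcal G,M_i]\le2\Lambda$. We also have
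$$\varphi(X_i)\le4\Lambda\,\mathbb E_{y_i}\varphi(q_i).\tag{12}$$
Indeed, if $\bar\ell_i\le3$, then $q_i^2\le4\Lambda\varphi(q_i)$ on the light event. If $\bar\ell_i>3$, then
$$\mathbb E_{y_i}\varphi(q_i)\ge\mathbb E_{y_i}q_i-1=\bar\ell_i-2\ge(\bar\ell_i+1)/4\ge X_i/(4\Lambda).$$

Integrate out $X_j,\dots,X_3$, at a cost of $(2\Lambda)^{j-2}$. Put $Y=\mathbb E[X_2\mid\mathcal G,M_2]$ and $\phi=\mathbb E[\varphi(X_2)\mid\mathcal G,M_2]$. Then $Y\le\min(2\Lambda,\sqrt\phi+\phi)$, so $Y^2\le4\Lambda\phi$. By (7), (11) and (12),
$$\mathbb E[X_1X_2]=\mathbb E[X_1Y]\lesssim\Lambda^2\big(\theta(t_1,r_1)+\theta(t_2,r_2)+1/n\big).$$
Finally, integrate over the times using (8). The light part is $\lesssim\Lambda^d\gamma/\lambda=O(n^{-1.085})$, which is negligible. ∎

## 8. Proof of (4)

Let $E_{>f}$ be the set of special edges later than $f$. Let $E_{>J}$ be the set of those later than all of $J$, with $E_{>\emptyset}=E$. Removing edges in time order gives the telescoping identity
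$$\Delta_JF(E_{>J})=\Delta_JF(\emptyset)+\sum_{f\in E_{>J}}\Delta_{J\cup\{f\}}F(E_{>f}).$$
Call an edge set *simple* if it has at most two edges or all its edges share a vertex. Start from $J=\emptyset$, and apply the identity as long as the set is simple. This yields
$$F(E)=\sum_{J\text{ simple}}\Delta_JF(\emptyset)+\sum_{(J,f)}\Delta_{J\cup\{f\}}F(E_{>f}).\tag{13}$$
The second sum is over simple $J$ and $f\in E_{>J}$ such that $J\cup\{f\}$ is not simple. There are $O(n_0^3)$ candidate pairs, so negligible errors may be summed over them.

**The first sum.** The mean of $\Delta_JF(\emptyset)$ depends only on the isomorphism type of $J$. The degree sequence determines the number of stars of each size and the number of pairs of disjoint edges. So the first sum has the same mean for $G$ and $H$.

**The second sum.** There are three kinds of terms.

1. $J$ consists of two disjoint edges. These terms are negligible by Lemma 11.
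2. $J$ is a star with at least two edges, and $f$ is disjoint from it. Expand all the differences except those for $f$ and the first two edges of $J$. Each of the resulting $O(1)$ terms is negligible by Lemma 10.
3. $J$ is a star with centre $u$ and at least two edges, and $f$ contains a leaf of $J$ but not $u$.

In the third case, $J\cup\{f\}$ lies in the cone $\mathcal C_u$ of $u$. Put $K=\mathcal C_u\cap E_{>f}$. Removing the other edges of $E_{>f}$ in time order gives
$$\Delta_{J\cup\{f\}}F(E_{>f})-\Delta_{J\cup\{f\}}F(K)=\sum_{e\in E_{>f}\setminus\mathcal C_u}\Delta_{J\cup\{f,e\}}F(K\cup E_{>e}).$$
In the term for $e$, every inserted edge earlier than $e$ belongs to $\mathcal C_u$. None of them meets $e$, since otherwise $e$ would be in the cone. Expand all the differences except those for $e$ and the first two edges of $J$. By Lemma 10, the right side has negligible mean.

What remains is
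$$\psi_{J,f}=\mathbb E[\Delta_{J\cup\{f\}}F(K)\mid\text{special times}].$$
Only edges of $\mathcal C_u$ are inserted here, and the labelling is uniform. So $\psi_{J,f}$ is a function of the cone, and it is the same function for $G$ and $H$. The eligible pairs $(J,f)$ are determined by the shape of the cone, and there are at most $2^dd^2$ of them.

Let $\hat\psi_{J,f}$ be $\psi_{J,f}$ clipped to the interval $[-\beta_{|J|},\beta_{|J|}]$. By Lemma 12, clipping changes the mean negligibly. Summing over the $n_0$ centres, (13) gives
$$\alpha_i-\alpha_{i+1}=n_0\int\sum_{(J,f)}\hat\psi_{J,f}\ d(\mu_G-\mu_H)+\text{negligible}.$$
Write $|\kappa|$ for the number of edges of a shape. By Lemma 6(c) and $\int\beta_j\le Cw/L$, the integral is at most
$$\frac{Cw}L\sum_\kappa|\kappa|^{2d+2}\,|\mu_G-\mu_H|(\kappa)$$
in absolute value. Shapes with at most $C\log(2/\eta)$ edges contribute $O(\tilde\eta)$ to the sum. By Lemma 6(a), the larger shapes contribute $O(\eta)$.

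This proves (4), and with it Theorem 1. ∎
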